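\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\bdim}{bdim}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\eye}{eye}
\DeclareMathOperator{\tree}{tree}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The hardness of Boolean, local and separation dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several notions of dimension count the linear orders that are needed to describe a poset or a graph. The classical Dushnik--Miller dimension of a poset has been known to be NP-hard since 1982. Here we establish the hardness of three of its relatives. We first show that, for every fixed $d\geq 3$, it is NP-complete to decide whether a poset has Boolean dimension at most $d$, and likewise for local dimension. We then turn to approximation. For every constant $t\geq 16$, we prove that it is NP-hard to distinguish separation dimension at most $10$ from separation dimension greater than $t$. The same holds for Boolean dimension with $8$ in place of $10$, and for the dimension of the incidence poset of a graph with $16$ in place of $10$. Hence, unless P${}={}$NP, none of these three parameters can be approximated within any function of the optimum. In particular, computing the boxicity of a line graph is NP-hard. The gap results start from a recent hardness theorem for independent sets in 3-colourable graphs.
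\end{abstract}

\section{Introduction}

The \emph{dimension} of a poset is the least number of linear orders whose intersection is the poset. Yannakakis \cite{Yan} proved that testing for dimension at most $d$ is NP-complete for every fixed $d\geq3$. Felsner, Musta\c{t}\u{a} and Pergel \cite{FMP} extended the case $d=3$ to posets of height two, and Chalermsook, Laekhanukit and Nanongkai \cite{CLN} excluded approximation within a factor $n^{1-\varepsilon}$ unless NP${}={}$ZPP.

Much less is known about the relatives of dimension. \emph{Boolean dimension} \cite{NP} allows the orders to be combined by an arbitrary Boolean function. \emph{Local dimension}, proposed by Ueckerdt, allows any number of orders on subsets and bounds how often each element is used \cite{BPSTT,TWal}. The \emph{separation dimension} of a graph asks for orders that separate every two disjoint edges, and it equals the boxicity of the line graph \cite{BCGMR}. Trotter and Walczak \cite{TWal} showed that Boolean dimension at most $3$ coincides with dimension at most $3$, so this one case is NP-complete. We know of no earlier hardness result for larger values of Boolean dimension, and of none at all for local or separation dimension.

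A fourth parameter is the \emph{dimension of a graph}, that is, of its vertex-edge incidence poset. It is at most $3$ precisely for planar graphs \cite{Sch}. Trotter asked about the complexity of larger values (see \cite{FMP}), and our interest is in whether the parameter can even be approximated. The bound of \cite{CLN} cannot carry over to it, nor to Boolean or separation dimension, because all three are $O(\log n)$.

In this article we prove the results listed in Table~\ref{tab}. We build on an idea from the work of van Iersel, Kelk, Leki\'c and Linz \cite{IKLL} on covering ternary constraints by several linear orders or phylogenetic trees. This idea is the \emph{uniqueness gadget}, a fixed instance with essentially one solution, which pins down the orders available to the rest of the input. We show that a large grid is such a gadget for both Boolean and local dimension. This gives NP-completeness for every $d\geq3$ (Theorem~\ref{thm:exact}) and completes the classification of these two parameters.

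The same authors also use an \emph{agreement argument}: a constant number of trees must agree on some substructure, and there they miss a constraint. In \cite{IKLL} this yields an extremal bound. Our gap reductions have a similar flavour: we build a structure in which agreement is forced when an input graph $H$ has only small independent sets, and can be avoided by eight orders when $H$ is 3-colourable. The structure is a Cartesian power of $H$ whose coordinates are the elements of a two-dimensional poset. The cover graph of this poset has large chromatic number, which forces agreement, while its small dimension keeps the `yes'-instances cheap. The outcome is our main result: separation dimension, Boolean dimension and the dimension of a graph admit no approximation within any function of the optimum, unless P${}={}$NP (Theorems~\ref{thm:graphs} and~\ref{thm:boolean}, Corollary~\ref{cor}).

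The gap results use the hardness of finding large independent sets in 3-colourable graphs, which was proved in a recent preprint \cite{OAI}. We use that theorem as a black box. Theorem~\ref{thm:exact} and all our lemmas are independent of it.

\begin{table}[h]
\begin{center}
\begin{tabular}{l c c}
 & `at most $d$' is NP-complete for & NP-hard to distinguish\\ \hline
Boolean dimension & $d\geq3$ & $\leq 8$ from $>t$ \ $(\ast)$\\
local dimension & $d\geq3$ & --\\
separation dimension & $d\geq10$ \ $(\ast)$ & $\leq 10$ from $>t$ \ $(\ast)$\\
dimension of a graph & $d\geq16$ \ $(\ast)$ & $\leq 16$ from $>t$ \ $(\ast)$
\end{tabular}
\caption{The results of this article. Here $d$ is fixed and $t\geq16$ is any constant. Entries marked $(\ast)$ use \cite{OAI}.}
\label{tab}
\end{center}
\end{table}

\section{Preliminaries}

We first define the parameters, then state the results that we quote, and finally relate the graph parameters to one another. All graphs and posets are finite. We write $[n]=\{1,\ldots,n\}$, and $\bar L$ denotes the reversal of a linear order $L$.

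\subsection{Dimension parameters}

Let $P$ be a poset. A \emph{realizer} of $P$ is a list of linear extensions whose intersection is $P$, and $\dim(P)$ is the least length of a realizer.

Given linear orders $L_1,\ldots,L_d$ on a set, the \emph{type} of a pair $(x,y)$ of distinct elements is the vector $\tau(x,y)\in\{0,1\}^d$ whose $k$th entry is $1$ precisely if $x$ precedes $y$ in $L_k$. A \emph{Boolean realizer} of $P$ consists of arbitrary linear orders $L_1,\ldots,L_d$ on $P$ and a function $\varphi:\{0,1\}^d\to\{0,1\}$ such that, for distinct $x$ and $y$, we have $x<y$ in $P$ if and only if $\varphi(\tau(x,y))=1$. The least possible $d$ is $\bdim(P)$.

A \emph{local realizer} of $P$ is a family of linear extensions of subposets of $P$ with the following property. Whenever $x<y$, or $x$ and $y$ are incomparable, some member contains both and puts $x$ before $y$. The \emph{frequency} of the family is the largest number of members that contain one element, and $\ldim(P)$ is the least possible frequency. Both $\bdim(P)$ and $\ldim(P)$ are at most $\dim(P)$.

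Let $G$ be a graph. A linear order on $V(G)$ \emph{separates} two disjoint edges if both ends of one precede both ends of the other. The \emph{separation dimension} $\sep(G)$ is the least number of orders such that every two disjoint edges are separated by one of them. The \emph{incidence poset} of $G$ has ground set $V(G)\cup E(G)$, with each edge above its two ends, and $\dim(G)$ denotes its dimension.

Each of these parameters $p$ and each fixed integer $d$ give rise to a decision problem.

\medskip
\noindent $d$-$p$

\noindent{\bf Instance.} A poset or a graph $Z$, as appropriate for $p$.

\noindent{\bf Question.} Is $p(Z)\leq d$?
\medskip

In each case a list of orders of polynomial total length is a certificate, so we have the following.

\begin{observation}
For every fixed $d$, the problems $d$-$\bdim$, $d$-$\ldim$, $d$-$\sep$ and $d$-$\dim$ are in NP.
\end{observation}

\subsection{Ramsey theory and colouring background}

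The \emph{grid} $[N]^d$ is ordered coordinatewise and has dimension at most $d$. A \emph{subgrid of side $n$} is a product of $d$ subsets of $[N]$, each of size $n$. We need two Ramsey theorems for grids.

\begin{theorem}[Product Ramsey theorem, see \cite{GRS}]\label{thm:product}
For all $d,n,q$ and all sufficiently large $N$, if the subgrids of side $2$ of $[N]^d$ are coloured with $q$ colours, then there is a subgrid of side $n$ in which all subgrids of side $2$ have the same colour.
\end{theorem}

A coordinate $j$ \emph{leads} a linear order on a subgrid if all pairs of points that differ in coordinate $j$ are ordered by increasing $j$th coordinate, or all are ordered by decreasing $j$th coordinate. The next statement is a weak form of the lexicographic Ramsey theorem.

\begin{theorem}[Fishburn and Graham \cite{FG}]\label{thm:FG}
For all $d,n$ and all sufficiently large $N$, every linear order on $[N]^d$ is led by some coordinate on some subgrid of side $n$.
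\end{theorem}

In a poset we write $i\lessdot j$ if $i<j$ and no element lies strictly between them. These pairs are the edges of the \emph{cover graph}. We use $\alpha(H)$ for the size of a largest independent set of a graph $H$.

\begin{theorem}[K\v{r}\'{\i}\v{z} and Ne\v{s}et\v{r}il \cite{KN}]\label{thm:KN}
For every $q$ there is a poset of dimension at most $2$ whose cover graph has chromatic number greater than $q$.
\end{theorem}

\begin{theorem}[OpenAI \cite{OAI}]\label{thm:OAI}
For every fixed $0<\delta<1/3$, it is NP-hard to distinguish 3-colourable graphs $H$ from graphs $H$ with $\alpha(H)<\delta|V(H)|$.
\end{theorem}

\subsection{A note on graph parameters and ternary constraints}

Call $(a,w,b)$ a \emph{constraint} of a graph $G$ if $ab$ is an edge and $w$ is a vertex other than $a$ and $b$. A linear order on $V(G)$ \emph{satisfies} it if $w$ is not between $a$ and $b$. The \emph{eyebrow number} $\eye(G)$ of \cite{KN} is the least positive number of orders such that every constraint is satisfied by one of them. Similarly, let $\tree(G)$ be the least positive number of rooted binary trees with leaf set $V(G)$ such that, for every constraint, one of them displays the triplet $ab|w$. This means that $w$ is not a descendant of the lowest common ancestor of $a$ and $b$. In the language of \cite{IKLL}, these are the optimal values of special instances of $k$-$\Pi_9$ and $k$-{\sc Tree Compatibility}.

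Let $G^{1/2}$ be obtained from $G$ by subdividing each edge $e$ with a new vertex $s_e$. Comparisons of the following kind go back to \cite{TWan} for incidence posets and to \cite{ABCMR} for subdivisions. We prove the form that we need.

\begin{lemma}\label{lem:chain}
Every graph $G$ with at least two vertices satisfies
\[
\sep(G^{1/2})-2\ \leq\ \eye(G)\ \leq\ \tree(G)\ \leq\ \dim(G)\ \leq\ 2\eye(G).
\]
\end{lemma}

\begin{proof}
Draw a tree in the plane and read its leaves from left to right. If the tree displays $ab|w$, this order satisfies $(a,w,b)$. Hence $\eye(G)\leq\tree(G)$. Next, a realizer of the incidence poset has, for each constraint, a member in which $w$ is above the edge $ab$, and so above $a$ and $b$. The caterpillar that lists the vertices of this member in decreasing order, starting at the root, displays $ab|w$. Hence $\tree(G)\leq\dim(G)$.

Now let $L_1,\ldots,L_k$ satisfy all constraints. In each of these orders and their reversals, insert every edge just above its higher end. We obtain $2k$ linear extensions of the incidence poset. Each vertex is above any other given vertex in one of them, and above any given edge that avoids it in one of them. An edge is above its ends, and has an end outside any other edge. So each edge is also above any given vertex or other edge in one of them. Thus $\dim(G)\leq2k$.

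It remains to prove $\sep(G^{1/2})\leq k+2$. Orient the edges of $G$ arbitrarily. An edge $e$ from $a$ to $b$ has the \emph{tail half} $as_e$ and the \emph{head half} $s_eb$. Obtain $L_r^*$ from $L_r$ by inserting each $s_e$ near its tail $a$, on the side that faces its head, so that $a$ and the vertices inserted near it form a consecutive block. Obtain $L_0^*$ from $L_1^*$ by reversing the order of the inserted vertices on each side of each vertex $a$. Finally, let $L^\dagger$ be an order in which each vertex $b$ of $G$ forms a consecutive block with all $s_e$ such that $e$ has head $b$.

Two disjoint tail halves are separated by $L_1^*$, and two disjoint head halves by $L^\dagger$. Consider a head half $s_eb$, where $e$ has tail $a$, and a tail half $ws_f$ disjoint from it. If $w\neq a$, then some $L_r$ satisfies $(a,w,b)$, and $L_r^*$ separates the two halves. If $w=a$, then in one of $L_0^*$ and $L_1^*$ the vertex $s_f$ is on the other side of $a$ from $s_e$, or is nearer to $a$ than $s_e$ is. This order separates the two halves.
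\end{proof}

\section{Hardness results for Boolean dimension and local dimension}

In this section we show that a large grid is a uniqueness gadget for both parameters. That large grids have Boolean dimension $d$ is known \cite{BHLMM}, but we need to control all optimal realizers. We begin with the Boolean case.

\begin{lemma}\label{lem:boolgadget}
Let $d\geq2$ and let $N$ be sufficiently large in terms of $d$. If a poset $Q$ contains $[N]^d$ as a subposet and $\bdim(Q)\leq d$, then $\dim(Q)\leq d$.
\end{lemma}

\begin{proof}
Let $L_1,\ldots,L_d$ and $\varphi$ form a Boolean realizer of $Q$, after adding unused orders if necessary. By $d$ applications of Theorem~\ref{thm:FG}, there is a subgrid of side $2$ on which each $L_k$ has a leading coordinate. Identify this subgrid with $\{0,1\}^d$, and let $\bar x$ be the corner opposite to $x$. We have $x<\bar x$ only for $x=\mathbf 0$. Moreover, the $k$th entry of $\tau(x,\bar x)$ is determined by the coordinate of $x$ that leads $L_k$, and changes when that coordinate changes.

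Suppose that coordinate $j$ leads none of the orders, and let $u$ be the $j$th unit vector. Then $\tau(u,\bar u)=\tau(\mathbf 0,\bar{\mathbf 0})$, although $\mathbf 0<\bar{\mathbf 0}$ and $u\not<\bar u$; a contradiction. So the $d$ orders have distinct leading coordinates, and $x\mapsto\tau(x,\bar x)$ is a bijection onto $\{0,1\}^d$. Consequently, $\varphi$ takes the value $1$ at exactly one vector. Reverse those orders in whose position this vector has a $0$. The resulting $d$ orders form a realizer of $Q$.
\end{proof}

Let $Q$ contain a grid and let $o$ be a grid point. An element of $Q$ is a \emph{copy of $o$} if it has the same relation as $o$ to every other grid point. The next proof uses the device of numbering the occurrences of an element, as in \cite{BPSTT,TWal}.

\begin{lemma}\label{lem:localgadget}
Let $d\geq2$ and let $N$ be sufficiently large in terms of $d$. Let $Q$ be a poset that contains $[N]^d$ as a subposet. Every local realizer of $Q$ of frequency at most $d$ has members $M_1,\ldots,M_d$ such that, for some grid point $o$, every copy of $o$ belongs to exactly these members.
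\end{lemma}

\begin{proof}
For each element, number the members that contain it with distinct numbers from $[d]$. Call a pair $(x,y)$ of grid points a \emph{$j$-pair} if $x_j>y_j$ and $x_i<y_i$ for all $i\neq j$. Such points are incomparable, so we may choose a member $M(x,y)$ that puts $y$ before $x$. A subgrid of side $2$ contains exactly one $j$-pair $(x,y)$ for each $j$. Colour it by recording, for each $j$, the numbers that $M(x,y)$ has at $x$ and at $y$. By Theorem~\ref{thm:product}, there is a subgrid, which we identify with $[5]^d$, in which these numbers are constants $\mu_j$ and $\nu_j$.

Call the points of $\{2,3,4\}^d$ \emph{inner}. Let $y^*$ have entry $1$ in coordinate $j$ and $5$ elsewhere, and let $M_j$ be the member with number $\nu_j$ at $y^*$. For each inner point $x$, the pair $(x,y^*)$ is a $j$-pair, so $M_j$ is the member with number $\mu_j$ at $x$. It follows that $M_j$ contains all inner points, and puts $y$ before $x$ for every $j$-pair $(x,y)$ of inner points.

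Let $o=(3,\ldots,3)$, and define three further inner points for each $j$:
\begin{itemize}
\item $x^j$ has entry $4$ in coordinate $j$ and $2$ elsewhere;
\item $y^j$ has entry $2$ in coordinate $j$ and $4$ elsewhere;
\item $z^j$ has entry $3$ in coordinate $j$ and $2$ elsewhere.
\end{itemize}
For $i\neq j$, we have $x^j\leq y^i$ and $z^i<o$ in $Q$, and $(z^i,y^i)$ is an $i$-pair. Therefore
\begin{equation}\label{eq:before}
x^j\leq y^i<z^i<o\qquad\text{in }M_i\quad(i\neq j).
\end{equation}
On the other hand, $(x^j,o)$ is a $j$-pair, so $M_j$ puts $o$ before $x^j$. Hence $M_1,\ldots,M_d$ are distinct, and no other member contains an inner point.

Now let $p$ be a copy of $o$ and let $j\in[d]$. Since $p$ and $x^j$ are incomparable, some member puts $p$ before $x^j$. This member contains $x^j$, so it is some $M_i$. As $z^i<p$ in $Q$, it follows from \eqref{eq:before} that $i=j$. Thus $p$ belongs to each of $M_1,\ldots,M_d$, and by the bound on the frequency it belongs to no other member.
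\end{proof}

\begin{theorem}\label{thm:exact}
For every fixed $d\geq3$, the problems $d$-$\bdim$ and $d$-$\ldim$ are NP-complete.
\end{theorem}

\begin{proof}
We reduce from the NP-complete problem $d$-$\dim$ for posets \cite{Yan}. Let $P$ be a nonempty instance, and fix $N$ large enough for Lemmas~\ref{lem:boolgadget} and~\ref{lem:localgadget}. Let $Q$ be the poset on $[N]^d\times P$ in which $(g,p)<(g',p')$ if $g<g'$, or if $g=g'$ and $p<p'$. Since $N$ and $d$ are constants, $Q$ can be built in polynomial time. We fix $p_0\in P$ and regard $[N]^d\times\{p_0\}$ as the grid in $Q$.

First, suppose that $\dim(P)\leq d$. Take realizers of length $d$ of the grid and of $P$. For each $k$, substitute the $k$th order of $P$ for every point in the $k$th order of the grid. This gives a realizer of $Q$, so $\bdim(Q)\leq d$ and $\ldim(Q)\leq d$.

Second, suppose that $\bdim(Q)\leq d$. Then $\dim(P)\leq\dim(Q)\leq d$ by Lemma~\ref{lem:boolgadget}.

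Third, suppose that $\ldim(Q)\leq d$, and let $(g,p_0)$ be the point given by Lemma~\ref{lem:localgadget}. All elements of $\{g\}\times P$ are copies of it, so they all belong to the same $d$ members and to no others. The restrictions of these members to $\{g\}\times P$ form a realizer of $P$.
\end{proof}

Both $\bdim(P)\leq2$ and $\ldim(P)\leq2$ are equivalent to $\dim(P)\leq2$ \cite{BPSTT,TWal}, which can be tested in polynomial time. So the range of $d$ in Theorem~\ref{thm:exact} is best possible unless P${}={}$NP.

\section{A bounded number of colours forces agreement}\label{sec:agree}

We now introduce the structure behind the gap results. Let $H$ be a graph with vertex set $V$, and let $\Phi$ be a poset on $[m]$. A \emph{step in direction $i$} is an ordered pair $(u,v)$ of elements of $V^m$ such that $u_iv_i$ is an edge of $H$ and $u_l=v_l$ for all $l\neq i$. An \emph{$r$-route} is a sequence $(v^0,v^1,\ldots,v^r)$ in which each $(v^{k-1},v^k)$ is a step, and the directions $i_1,\ldots,i_r$ of these steps satisfy
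\[
i_1\lessdot i_2\lessdot\cdots\lessdot i_r\qquad\text{in }\Phi.
\]
Thus the $1$-routes are the steps. Deleting the last or the first term of an $(r+1)$-route gives its \emph{initial} and its \emph{final} $r$-route, respectively.

\begin{lemma}\label{lem:agree}
For all positive integers $q$ and $r$, there are a poset $\Phi$ of dimension at most $2$ and a rational number $0<\delta<1/3$ with the following property. If $\alpha(H)<\delta|V|$ and the $r$-routes are coloured with $q$ colours, then there is an $(r+1)$-route whose initial and final $r$-routes have the same colour.
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=1$, let $\Phi$ be a poset on $[m]$ given by Theorem~\ref{thm:KN}, and put $\delta=1/(m2^q)$. As $m\geq2$, we have $\delta<1/3$. Consider a colouring of the steps. Say that direction $i$ is \emph{good} at $v\in V^m$ if some step into $v$ and some step out of $v$, both in direction $i$, have the same colour.

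Fix $i$ and fix all coordinates other than $i$. The resulting $|V|$ points, with the steps between them, form a copy of $H$. For a point $v$ of this copy, let $O(v)$ be the set of colours of the steps out of $v$ in direction $i$. If $(u,v)$ is a step in this copy and $O(u)=O(v)$, then the colour of $(u,v)$ lies in $O(v)$, so $i$ is good at $v$. Therefore the points at which $i$ is not good and $O$ takes a given value form an independent set. So $i$ fails to be good at no more than $2^q\alpha(H)<|V|/m$ points of the copy, and hence at fewer than $|V|^m/m$ points of $V^m$.

It follows that there is a point $v$ at which all $m$ directions are good. Assign to each direction a colour that witnesses this. The cover graph of $\Phi$ is not $q$-colourable, so two directions $i\lessdot j$ receive the same colour. A step of this colour into $v$ in direction $i$, followed by a step of this colour out of $v$ in direction $j$, is the required $2$-route.

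Now let $r\geq2$, and take the $\Phi$ and $\delta$ that work for $2^q$ and $r-1$. Given a colouring of the $r$-routes, label each $(r-1)$-route with the set of colours of the $r$-routes that begin with it. By induction, there is an $r$-route $\rho$ whose initial and final $(r-1)$-routes have the same label. The colour of $\rho$ belongs to this label. So some $r$-route $\rho'$ of the same colour begins with the final $(r-1)$-route of $\rho$. Since $\rho$ and $\rho'$ overlap in at least one step, they combine into the required $(r+1)$-route.
\end{proof}

Colouring by sets of colours is the classical argument for line digraphs \cite{HE}, which has also been used in hardness proofs for approximate colouring \cite{KOWZ}.

\section{Gap hardness for graphs and an extension to Boolean dimension}

Throughout this section $\Phi$ is a poset on $[m]$ with a realizer $R_1,R_2$. Define $G(H,\Phi)$ to be the graph on $V^m$ in which the two ends of every $2$-route are adjacent. Equivalently, $a$ and $b$ are adjacent if they differ in exactly two coordinates $i\lessdot j$, and both $a_ib_i$ and $a_jb_j$ are edges of $H$.

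Given a proper colouring $c:V\to\ZZ_3$ of $H$, we put
\[
\sigma(v)=c(v_1)+\cdots+c(v_m)\in\ZZ_3\qquad(v\in V^m).
\]
Note that $\sigma(u)\neq\sigma(v)$ for every step $(u,v)$. The point of the next lemma is that its bound depends on neither $H$ nor $\Phi$.

\begin{lemma}\label{lem:eight}
If $H$ is 3-colourable, then $\eye(G(H,\Phi))\leq8$.
\end{lemma}

\begin{proof}
Let $V_0,V_1,V_2$ be the colour classes of $c$, each listed in some fixed order. Define three linear orders on $V$ by concatenation:
\[
A=V_0V_1V_2,\qquad B=\bar V_0\bar V_1\bar V_2,\qquad C=V_1V_0V_2.
\]
Every constraint $(x,y,x')$ of $H$ is satisfied by one of them. Indeed, suppose that $y$ has the colour of $x$. Then $x'$ lies on the same side of this colour class in $A$ and $B$, while $y$ lies on different sides of $x$, so one of $A$ and $B$ works. The same holds if $y$ has the colour of $x'$. If $y$ has the third colour, then its class comes first or last in $A$ or in $C$.

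For a linear order $R$ on $[m]$ and a linear order $L$ on $V$, let $\langle R,L\rangle$ be the lexicographic order on $V^m$ that compares two points by applying $L$ to the $R$-largest coordinate in which they differ. Our first six orders are
\[
\langle R_1,A\rangle,\quad\langle R_2,B\rangle,\quad\langle R_1,C\rangle,\qquad
\langle\bar R_1,A\rangle,\quad\langle\bar R_2,B\rangle,\quad\langle\bar R_1,C\rangle.
\]
The last two orders sort $V^m$ by the value of $\sigma$, in the sequences $0,1,2$ and $1,0,2$, with ties broken arbitrarily.

Let $(a,w,b)$ be a constraint of $G(H,\Phi)$, where $a$ and $b$ differ in the coordinates $i\lessdot j$. We distinguish three cases.
\begin{enumerate}
\item[(1)] \emph{The point $w$ differs from $a$ in a coordinate $l\notin\{i,j\}$.} Since $i\lessdot j$, the element $l$ is not between $i$ and $j$ in both $R_1$ and $R_2$. So $l$ is larger than both $i$ and $j$ in some $R\in\{R_1,R_2,\bar R_1,\bar R_2\}$. The points $a$ and $b$ agree in all coordinates that are $R$-larger than both $i$ and $j$. Hence an order $\langle R,L\rangle$ compares $w$ with $a$ and with $b$ in the same coordinate and with the same outcome. One of the first six orders has this form, and it satisfies the constraint.

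\item[(2)] \emph{The point $w$ agrees with $a$ outside $\{i,j\}$, and $w_j\notin\{a_j,b_j\}$ or $w_i\notin\{a_i,b_i\}$.} Suppose that $w_j\notin\{a_j,b_j\}$. As $j$ is larger than $i$ in $R_1$ and in $R_2$, the first three orders arrange $a,w,b$ as $A$, $B$ and $C$ arrange $a_j,w_j,b_j$. So one of them satisfies the constraint. If $w_i\notin\{a_i,b_i\}$, the same argument applies to the next three orders.

\item[(3)] \emph{The point $w$ agrees with $a$ outside $\{i,j\}$, and $w_i\in\{a_i,b_i\}$ and $w_j\in\{a_j,b_j\}$.} As $w\notin\{a,b\}$, both $(a,w)$ and $(w,b)$ are steps. So $\sigma(w)$ differs from $\sigma(a)$ and from $\sigma(b)$. In one of the last two orders the value $\sigma(w)$ comes first or last, and this order satisfies the constraint.\qedhere
\end{enumerate}
\end{proof}

This lemma and Lemma~\ref{lem:agree} combine into the main theorem for graphs.

\begin{theorem}\label{thm:graphs}
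For every fixed $t\geq16$, it is NP-hard to distinguish graphs $G$ with $\eye(G)\leq8$ from graphs $G$ with $\sep(G^{1/2})>t$.
\end{theorem}

\begin{proof}
Let $\Phi$ and $\delta$ be given by Lemma~\ref{lem:agree} for $q=2^t$ and $r=2$. We reduce from the problem of Theorem~\ref{thm:OAI} with this $\delta$, mapping $H$ to $G=G(H,\Phi)$. Since $\Phi$ depends only on $t$, this takes polynomial time.

First, suppose that $H$ is 3-colourable. Then $\eye(G)\leq8$ by Lemma~\ref{lem:eight}.

Second, suppose that $\alpha(H)<\delta|V|$, and consider any $t$ linear orders on $V(G^{1/2})$. Colour each $2$-route $(u,v,w)$ with the set of those orders in which its middle point $v$ precedes the subdivision vertex $s_{uw}$. By Lemma~\ref{lem:agree}, there is a $3$-route $(v^0,v^1,v^2,v^3)$ whose initial and final $2$-routes have the same colour. Write $s=s_{v^0v^2}$ and $s'=s_{v^1v^3}$. Then, in each of the $t$ orders,
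\begin{equation}\label{eq:same}
v^1<s\quad\text{if and only if}\quad v^2<s'.
\end{equation}
The steps of a route have distinct directions, so $v^0,\ldots,v^3$ are distinct. Hence $v^1s'$ and $sv^2$ are disjoint edges of $G^{1/2}$. If $v^1$ and $s'$ both precede $s$ and $v^2$, then $v^1<s$ and $s'<v^2$. If they both follow $s$ and $v^2$, then $s<v^1$ and $v^2<s'$. Each possibility contradicts \eqref{eq:same}. So none of the orders separates the two edges, and $\sep(G^{1/2})>t$.
\end{proof}

We next apply the same structure to Boolean dimension. The \emph{level} $\lambda(\rho)\in[m]$ of a $2$-route $\rho$ is the direction of its first step. Define a relation on the set of all $2$-routes by
\[
\rho<\rho'\quad\text{if}\quad\lambda(\rho)<\lambda(\rho')\text{ in }\Phi\text{, and $\rho$ and $\rho'$ have no step in common.}
\]
This relation is transitive. To see this, let $\rho<\rho'<\rho''$. The directions of the steps of $\rho$ are $\lambda(\rho)$ and an element that covers it. The directions of the steps of $\rho''$ are strictly above $\lambda(\rho')$, which is strictly above $\lambda(\rho)$. So $\rho$ and $\rho''$ have no step in common, and $\rho<\rho''$. We denote the resulting poset by $P(H,\Phi)$.

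\begin{theorem}\label{thm:boolean}
For every fixed $t\geq8$, it is NP-hard to distinguish posets $P$ with $\bdim(P)\leq8$ from posets $P$ with $\bdim(P)>t$.
\end{theorem}

\begin{proof}
Let $\Phi$ and $\delta$ be given by Lemma~\ref{lem:agree} for $q=2^t$ and $r=3$. We again reduce from the problem of Theorem~\ref{thm:OAI}, now mapping $H$ to $P=P(H,\Phi)$. This takes polynomial time.

First, suppose that $H$ is 3-colourable. Let two orders sort the $2$-routes by level, one according to $R_1$ and one according to $R_2$, with ties broken in opposite ways. Then $\lambda(\rho)<\lambda(\rho')$ in $\Phi$ precisely if $\rho$ precedes $\rho'$ in both.

We use six further orders to detect common steps. Give each step $(u,v)$ the colour $\sigma(u)$. The two steps of a $2$-route have different colours. For each $\gamma\in\ZZ_3$ we can therefore partition the $2$-routes into blocks as follows: routes that contain the same step of colour $\gamma$ form a block, and each route without a step of colour $\gamma$ is a block by itself. Take two orders that list these blocks in the same sequence, but arrange each block in opposite ways. They disagree on a pair precisely if its two routes share a step of colour $\gamma$.

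Thus $\rho<\rho'$ in $P$ if and only if $\rho$ precedes $\rho'$ in the first two orders and, for each $\gamma$, the two orders for $\gamma$ agree on this pair. Hence $\bdim(P)\leq8$.

Second, suppose that $\alpha(H)<\delta|V|$, and assume that $P$ has a Boolean realizer with $t$ orders. Colour each $3$-route with the type $\tau(\rho,\rho')$ of its initial and final $2$-routes $\rho$ and $\rho'$. By Lemma~\ref{lem:agree}, there is a $4$-route whose three successive $2$-routes $\rho_1,\rho_2,\rho_3$ satisfy $\tau(\rho_1,\rho_2)=\tau(\rho_2,\rho_3)$. By transitivity of each of the $t$ orders, we also have $\tau(\rho_1,\rho_3)=\tau(\rho_1,\rho_2)$. However, $\rho_1<\rho_3$ in $P$, whereas $\rho_1\not<\rho_2$ because these two routes share a step. This contradiction shows that $\bdim(P)>t$.
\end{proof}

\begin{corollary}\label{cor}
Let $t\geq16$ be fixed. It is NP-hard to distinguish
\begin{enumerate}
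\item[(i)] bipartite graphs of separation dimension at most $10$ from those of separation dimension greater than $t$;
\item[(ii)] line graphs of boxicity at most $10$ from those of boxicity greater than $t$;
\item[(iii)] graphs of dimension at most $16$ from those of dimension greater than $t$.
\end{enumerate}
In particular, $d$-$\sep$ is NP-complete for every fixed $d\geq10$. Moreover, let $p$ be any of $\bdim$, $\sep$, $\eye$, $\tree$ and the dimension of a graph, and let $f:\mathbb N\to\mathbb N$ be any function. Unless P${}={}$NP, no polynomial-time algorithm computes, for every input $Z$, a number between $p(Z)$ and $f(p(Z))$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:graphs} with $t+2$ in place of $t$. By Lemma~\ref{lem:chain}, the five numbers $\sep(G^{1/2})$, $\eye(G)$, $\tree(G)$, $\dim(G)$ and $2\eye(G)$ all exceed $t$ in the `no'-case. In the `yes'-case the first is at most $10$ and the others are at most $16$. This proves (i) and (iii). Part (ii) follows from (i), because the separation dimension of a graph is the boxicity of its line graph \cite{BCGMR}. The hardness of $d$-$\sep$ follows from (i) with $t=\max(d,16)$. Finally, an algorithm as in the last statement would solve the corresponding gap problem for any $t\geq16$ that is at least the maximum of $f$ on $\{0,\ldots,16\}$.
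\end{proof}

\section{Open problems}

We have not tried to optimize the constants $8$, $10$ and $16$. By Schnyder's theorem, the best conceivable constant for the dimension of a graph is $4$. Is it NP-hard, for every $t$, to distinguish graphs of dimension at most $4$ from graphs of dimension greater than $t$? For separation dimension, our results leave open the complexity of $d$-$\sep$ for $2\leq d\leq9$. A uniqueness gadget for this parameter might settle these cases, and would also give a proof of NP-hardness that does not pass through Theorem~\ref{thm:OAI}.

For local dimension we have classified the exact problem but obtained no large gap. Lemma~\ref{lem:agree} produces a conflict between a few nearby elements, and a local realizer can resolve sparse conflicts of this kind with many small members. We do not know whether local dimension can be approximated within some function of the optimum.

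\begin{thebibliography}{99}

\bibitem{ABCMR} N.~Alon, M.~Basavaraju, L.~S.~Chandran, R.~Mathew and D.~Rajendraprasad. Separation dimension and sparsity. \emph{J. Graph Theory} 89 (2018).

\bibitem{BPSTT} F.~Barrera-Cruz, T.~Prag, H.~C.~Smith, L.~Taylor and W.~T.~Trotter. Comparing Dushnik--Miller, Boolean and local dimension. \emph{Order} 37 (2020).

\bibitem{BCGMR} M.~Basavaraju, L.~S.~Chandran, M.~C.~Golumbic, R.~Mathew and D.~Rajendraprasad. Separation dimension of graphs and hypergraphs. \emph{Algorithmica} 75 (2016).

\bibitem{BHLMM} M.~Bria\'nski, J.~Hodor, H.~La, P.~Micek and K.~Michno. Boolean dimension of a Boolean lattice. \emph{Order} (2025).

\bibitem{CLN} P.~Chalermsook, B.~Laekhanukit and D.~Nanongkai. Graph products revisited: tight approximation hardness of induced matching, poset dimension and more. In \emph{Proc. SODA} (2013).

\bibitem{FMP} S.~Felsner, I.~Musta\c{t}\u{a} and M.~Pergel. The complexity of the partial order dimension problem: closing the gap. \emph{SIAM J. Discrete Math.} 31 (2017). arXiv:1501.01147.

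\bibitem{FG} P.~C.~Fishburn and R.~L.~Graham. Lexicographic Ramsey numbers. \emph{J. Combin. Theory Ser. A} 62 (1993).

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer. \emph{Ramsey Theory}, second edition. Wiley, 1990.

\bibitem{HE} C.~C.~Harner and R.~C.~Entringer. Arc colorings of digraphs. \emph{J. Combin. Theory Ser. B} 13 (1972).

\bibitem{IKLL} L.~van Iersel, S.~Kelk, N.~Leki\'c and S.~Linz. Satisfying ternary permutation constraints by multiple linear orders or phylogenetic trees. arXiv:1410.2371 (2014).

\bibitem{KN} I.~K\v{r}\'{\i}\v{z} and J.~Ne\v{s}et\v{r}il. Chromatic number of Hasse diagrams, eyebrows and dimension. \emph{Order} 8 (1991).

\bibitem{KOWZ} A.~Krokhin, J.~Opr\v{s}al, M.~Wrochna and S.~\v{Z}ivn\'y. Topology and adjunction in promise constraint satisfaction. \emph{SIAM J. Comput.} 52 (2023).

\bibitem{NP} J.~Ne\v{s}et\v{r}il and P.~Pudl\'ak. A note on Boolean dimension of posets. In \emph{Irregularities of Partitions}. Springer, 1989.

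\bibitem{OAI} OpenAI. Hardness of finding large independent sets in three-colorable graphs. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Sch} W.~Schnyder. Planar graphs and poset dimension. \emph{Order} 5 (1989).

\bibitem{TWal} W.~T.~Trotter and B.~Walczak. Boolean dimension and local dimension. \emph{Electron. Notes Discrete Math.} 61 (2017).

\bibitem{TWan} W.~T.~Trotter and R.~Wang. Incidence posets and cover graphs. \emph{Order} 31 (2014).

\bibitem{Yan} M.~Yannakakis. The complexity of the partial order dimension problem. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982).

\end{thebibliography}

\end{document}
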